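\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rP}{r^{\mathrm{P}}}
\newcommand{\rh}{\widehat r}

\title{Flexible GMRES deflates when it is driven by the residual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flexible GMRES (FGMRES) with inner GMRES($k$) is often much faster than restarted GMRES($k$), and deflation of small eigenvalues has been suggested as the reason. We prove an a priori deflation bound for the case in which the inner solver is applied to the current residual, as in GMRESR. The bound allows nonlinear preconditioners and nonnormal matrices, and its constant is sharp. For positive definite matrices it shows that each small eigenvalue costs only logarithmically many outer iterations. A similar bound holds for flexible conjugate gradients with any relative inner tolerance below one. For FGMRES in its standard form no such theorem is possible: for every $k\ge2$ we construct positive definite systems of bounded condition number on which it stalls for arbitrarily many iterations. A simple switching rule removes this failure.
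\end{abstract}

\section{Introduction}

Flexible Krylov methods solve a nonsingular linear system $Ax=b$, with $A\in\C^{N\times N}$ and $b\in\C^N$, using a preconditioner that may change at every iteration. The best known examples are FGMRES~\cite{Saad}, GMRESR~\cite{VV94} and flexible conjugate gradients~\cite{AV,Notay}. A common choice of preconditioner is $k$ iterations of GMRES on the matrix $A$ itself. One outer iteration then costs about as much as one cycle of restarted GMRES($k$), but the nested method often needs far fewer cycles and tends to converge superlinearly~\cite{Saad,SS02,GP}.

Existing bounds do not account for this. G\"uttel and Nyman~\cite{GN} determined the worst-case convergence of FGMRES for a given inner tolerance, and found it to be slower than that of restarting. They suggest that the advantage seen in practice is due to deflation, and leave its analysis open. G\"uttel and Pearson~\cite[Sec.~2.3]{GP} observe the deflation numerically and raise the problem of proving superlinear convergence. In this paper we show that the answer depends on which vector is handed to the preconditioner.

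Figure~\ref{fig:alg} lists FGMRES with this vector, $u_j$, left open. We speak of an \emph{Arnoldi step} if $u_j$ is the latest Arnoldi vector, and of a \emph{residual step} if it is the normalized residual. Standard FGMRES takes only Arnoldi steps. With only residual steps the iterates are those of GMRESR; see~\cite{Vuik} for the relation between the two methods. The inner residual is $\rP_j:=u_j-Az_j$, and our assumption on the preconditioner is that
\begin{equation}\label{eq:assume}
 \|\rP_j\|\le\|Tu_j\|
\end{equation}
for a fixed matrix $T$ with $\|T\|<1$. The matrix $T$ enters only the analysis. A fixed inner tolerance $\mu$ corresponds to $T=\mu I$. Inner GMRES($k$) satisfies the inequality with $T=p(A)$ for every polynomial $p$ of degree at most $k$ with $p(0)=1$. We do not assume that the preconditioners are linear or close to one another.

\begin{figure}[ht]
\hrule\vspace{2mm}
\textbf{Input:} $A\in\C^{N\times N}$, $b\in\C^N$, initial guess $x_0$\\[1mm]
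$r_0:=b-Ax_0$; \ $v_1:=r_0/\|r_0\|$\\[1mm]
For $j=1,2,\ldots$, as long as $r_{j-1}\ne0$
\begin{itemize}\setlength{\itemsep}{0pt}
\item[] Choose $u_j:=v_j$ (Arnoldi step) or $u_j:=r_{j-1}/\|r_{j-1}\|$ (residual step)
\item[] Let the preconditioner return an approximate solution $z_j$ of $Az=u_j$
\item[] Orthonormalize $Az_j$ against $v_1,\ldots,v_j$ to obtain $v_{j+1}$
\item[] Let $x_j$ minimize $\|b-Ax\|$ over $x_0+\spn\{z_1,\ldots,z_j\}$; \ $r_j:=b-Ax_j$
\end{itemize}
\hrule
\caption{FGMRES with a choice of input for the preconditioner. Since $r_j\in\spn\{r_{j-1},v_{j+1}\}$, keeping the residual available costs one vector update per iteration.}
\label{fig:alg}
\end{figure}

Our main result is that \emph{residual steps deflate automatically}. Let $\sigma_1\ge\dots\ge\sigma_N$ be the singular values of $T$. After $m$ residual steps we have, simultaneously for all $0\le\ell<N$,
\begin{equation}\label{eq:main}
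 \|r_m\|\le\|r_0\|\Big(\sigma_{\ell+1}^2+\frac{4D_\ell}{m}\Big)^{m/2},
 \qquad
 D_\ell:=\sum_{i=1}^{\ell}\log\frac{1-\sigma_{\ell+1}^2}{1-\sigma_i^2}.
\end{equation}
The case $\ell=0$ is the usual bound $\sigma_1^m\|r_0\|$, which restarting satisfies as well. For $\ell>0$, the $\ell$ directions on which the preconditioner is weakest no longer affect the rate.

Suppose, for example, that $A$ is Hermitian with eigenvalues $0<\lambda_1\le\dots\le\lambda_N$ and that the preconditioner is GMRES($k$). Then $\|r_m\|\le\varepsilon\|r_0\|$ as soon as, for some $\ell$,
\begin{equation}\label{eq:hpdcount}
 m\ \ge\ \Big(1+\frac{\kappa_\ell}{4k^2}\Big)
 \Big(2\log\frac1\varepsilon+4\sum_{i=1}^{\ell}\log\frac{\lambda_{\ell+1}}{\lambda_i}\Big),
 \qquad \kappa_\ell:=\frac{\lambda_N}{\lambda_{\ell+1}}.
\end{equation}
This has two consequences.
\begin{itemize}
\item One small eigenvalue $\lambda_1$ costs $O(\log(1/\lambda_1))$ outer iterations. Restarted GMRES($k$) can need order $1/\lambda_1$ cycles on the same matrix.
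\item For $k=\lceil\sqrt{\kappa_\ell}/2\rceil$, the number of products with $A$ is of order $\sqrt{\kappa_\ell}$ times the second factor in~\eqref{eq:hpdcount}. This is the form of the classical estimates for \emph{unrestarted} methods with small isolated eigenvalues~\cite{AL}, although only $O(k+m)$ vectors are stored.
\end{itemize}
The constant $4$ in~\eqref{eq:main} cannot be lowered, and a delay of order $D_\ell/(1-\sigma_{\ell+1}^2)$ can occur.

Arnoldi steps behave differently. They deflate while all inner residuals are at most $1/2$, but without that condition they can fail even on positive definite matrices. For every $k\ge2$ we construct such matrices, with condition number bounded in terms of $k$, on which standard FGMRES-GMRES($k$) stays above a fixed residual level for arbitrarily many iterations and then breaks down. However, \eqref{eq:main} survives the insertion of arbitrary steps, including failed inner solves. It therefore suffices to take a residual step whenever the previous step was slow. The resulting method coincides with standard FGMRES whenever the convergence condition of~\cite{GN} holds.

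Section~\ref{sec:review} discusses earlier work. In section~\ref{sec:new} we prove~\eqref{eq:main}, its consequences, and an analogue for flexible conjugate gradients. Section~\ref{sec:sharp} contains the sharpness results and the stalling example. Three model problems are worked out in section~\ref{sec:demo}, and section~\ref{sec:concl} concludes.

\subsection*{Notation}
Arithmetic is exact, $\|\cdot\|$ is the Euclidean or spectral norm, and $0<\varepsilon<1$. Inner GMRES starts from the zero vector. FGMRES-GMRES($k$) denotes FGMRES with $k$ inner GMRES iterations, and $\mathcal P_k$ is the set of polynomials of degree at most $k$. We write
\[
 \rh_j:=\frac{r_j}{\|r_j\|},\qquad s_j:=\frac{\|r_j\|}{\|r_{j-1}\|},\qquad c_j:=\sqrt{1-s_j^2}.
\]
The symbols $\prec$ and $\preceq$ refer to the Loewner order. For Hermitian $G$, the matrix $\min(G,I)$ is obtained by replacing each eigenvalue $g$ of $G$ with $\min(g,1)$.

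\section{Existing convergence results for flexible methods}\label{sec:review}

With a fixed preconditioner, deflation is proved by placing roots of the residual polynomial at the outlying eigenvalues~\cite{AL,VV93}. Related superlinear bounds involve determinants or products of singular values~\cite{Kaporin,Moret}. For a nested method the polynomial argument is unavailable. After $m$ outer iterations the search space is only an $m$-dimensional subspace of a Krylov space of dimension up to $km$, and it depends nonlinearly on $b$. Its algebraic properties are studied in~\cite{SS02}. The quantitative results known to us fall into two groups.

The first group measures the preconditioner by a single number. A residual step satisfies
\begin{equation}\label{eq:onestep}
 s_j\le\|\rP_j\|,
\end{equation}
because $x_{j-1}+\|r_{j-1}\|z_j$ is a candidate in the minimization; see~\cite{VV94} and, for related estimates,~\cite{AV}. If all steps are Arnoldi steps with $\|\rP_j\|\le1/2$, then by~\cite[Sec.~3]{GN}
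\begin{equation}\label{eq:GN}
 s_j\le\frac{\|\rP_j\|}{\sqrt{1-s_{j-1}^2}}\le\sqrt2\,\|\rP_j\|\le\frac1{\sqrt2},\qquad s_0:=0.
\end{equation}
The same paper shows that larger tolerances permit stagnation; its examples with inner GMRES($k$) are built from shift-like, non-Hermitian matrices. For flexible conjugate gradients, Knyazev and Lashuk~\cite{KL} proved that a bound on the preconditioned condition numbers guarantees only the rate of steepest descent. None of these estimates gives the outer iteration an advantage over restarting.

The second group treats the method as a perturbation of one with a fixed preconditioner. This includes the work of Golub and Ye~\cite{GY} and Notay~\cite{Notay}, the analysis of superlinear convergence for inexact Krylov methods by Simoncini and Szyld~\cite{SS05}, and the recent Elman-type bound for FGMRES~\cite{GN2}. These results are informative when the perturbations are small, which need not be the case for the polynomials chosen by inner GMRES($k$).

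Our proof uses only~\eqref{eq:onestep} and the least-squares orthogonality
\begin{equation}\label{eq:orth}
 r_l^*r_j=\|r_l\|^2\qquad(0\le j\le l).
\end{equation}
By~\eqref{eq:orth}, the corrections $r_{j-1}-r_j$ are mutually orthogonal. Slow convergence requires the residual to stay near the few directions on which the preconditioner is weak, and a sequence with orthogonal increments cannot do so for long. We quantify this with a determinant. Log-determinants are a familiar tool in convergence proofs~\cite{BN,Kaporin}, but the inequality derived below appears to be new.

\section{New convergence results}\label{sec:new}

\subsection{A determinant inequality for the residuals}

Define
\[
 \psi(x):=\begin{cases}x,&0\le x\le1,\\ 1+\log x,&x\ge1.\end{cases}
\]
This function is increasing and $1$-Lipschitz, and $x\mapsto\psi(e^x)$ is convex. We begin with an estimate for a single step.

\begin{lemma}\label{lem:2x2}
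Let $S=\left[\begin{smallmatrix}a&\beta\\ \bar\beta&d\end{smallmatrix}\right]$ satisfy $0\prec S\preceq I$. Let $s,c>0$ with $s^2+c^2=1$, and put $a':=[s\ \ c]\,S\,[s\ \ c]^T$. Then
\[
 \log\frac{aa'}{(\det S)^2}\ \ge\ \frac12\,\psi\Big(\frac{c^2}{a}-c^2\Big).
\]
\end{lemma}

\begin{proof}
Let $y:=c\sqrt{(1-a)/a}$ and $\rho:=d-|\beta|^2/a\in(0,1]$. Since $\det S=a\rho$ and $aa'=|sa+c\beta|^2+c^2\det S$,
\begin{equation}\label{eq:ratio}
 \frac{aa'}{(\det S)^2}=\frac{|s+c\beta/a|^2}{\rho^2}+\frac{c^2+y^2}{\rho}.
\end{equation}
From $S\preceq I$ we have $|\beta|^2\le(1-a)(1-d)$. If $a=1$, then $\beta=y=0$ and the ratio is at least $1$, as required.

Let $a<1$ and put $t:=|\beta|/\sqrt{a(1-a)}$. Then $|c\beta/a|=yt$ and
\[
 0<\rho\le1-\frac{|\beta|^2}{1-a}-\frac{|\beta|^2}{a}=1-t^2 .
\]
Using the identity $(s-yt)^2+(c^2+y^2)(1-t^2)=1-t^2+(y-st)^2$, we see that~\eqref{eq:ratio} is at least
\[
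 E(t,w):=\frac1{1-t^2}+\frac{w^2}{(1-t^2)^2},\qquad w:=|y-st|.
\]
Here $t+w\ge y$, and $E$ is increasing in both arguments. It is therefore enough to prove $\log E(t,w)\ge\frac12\psi(y^2)$ when $0\le t<1$, $w\ge0$ and $t+w=y$.

Suppose that $y\ge1$. We have $1+y^2\ge2y$ and $(1-t)(1+t)^2\le32/27$, so
\[
 E(t,w)=\frac{1+y^2-2yt}{(1-t^2)^2}\ge\frac{2y}{(1-t)(1+t)^2}\ge\frac{27}{16}\,y\ge\sqrt e\,y .
\]
Taking logarithms gives the claim.

Suppose that $y\le1$, and write $p=t^2$, $q=w^2$. The inequalities $-\log(1-p)\ge p+p^2/2$ and $\log(1+x)\ge x/(1+x/2)$ for $x\ge0$ give
\[
 \log E(t,w)=-\log(1-p)+\log\Big(1+\frac q{1-p}\Big)
 \ge p+\frac{p^2}2+\frac{q}{1-p+q/2}.
\]
The last term is at least $q(1+p-q/2)$. Moreover, $|p-q|=y|t-w|\le|t-w|$, so that $p+q=\frac12y^2+\frac12(t-w)^2\ge\frac12y^2+\frac12(p-q)^2$. Altogether,
\[
 \log E(t,w)\ge\frac{y^2}2+\frac{(p-q)^2}2+pq+\frac{p^2-q^2}2=\frac{y^2}2+p^2\ge\frac12\psi(y^2).\qedhere
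\]
\end{proof}

Summing this estimate over the iterations yields the inequality on which the deflation bounds rest.

\begin{proposition}\label{prop:det}
Let $r_0,\ldots,r_m\in\C^N$ be nonzero vectors satisfying~\eqref{eq:orth}, and let $0\prec Q\preceq I$. Then
\begin{equation}\label{eq:det}
 \sum_{j=1}^m\psi\bigg(\frac{\|r_{j-1}\|^2-\|r_j\|^2}{r_{j-1}^*Q\,r_{j-1}}\bigg)
 \ \le\ \sum_{j=1}^mc_j^2+4\log\frac1{\det Q}.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:orth}, $\|r_{j-1}-r_j\|^2=\|r_{j-1}\|^2-\|r_j\|^2$. Steps with $r_j=r_{j-1}$ contribute to neither side and can be deleted, so we assume that all $c_j>0$. Let $d_j$ be the unit vector along $r_{j-1}-r_j$, and let $a_j:=\rh_j^{\,*}Q\,\rh_j\in(0,1]$. By~\eqref{eq:orth}, $d_j$ is orthogonal to $r_j,\ldots,r_m$. Hence $X:=[\rh_m,d_m,\ldots,d_1]$ has orthonormal columns. Cauchy interlacing and $Q\preceq I$ give $\det Q\le\det(X^*QX)$.

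Let $\dist_Q$ denote distance in the inner product defined by $Q$. Gram--Schmidt orthogonalization in this inner product shows that
\[
 \det(X^*QX)=a_m\prod_{j=1}^m\dist_Q\big(d_j,\spn\{r_j,\ldots,r_m\}\big)^2
 \le a_m\prod_{j=1}^m\dist_Q\big(d_j,\spn\{r_j\}\big)^2 .
\]
Let $S_j$ be the compression of $Q$ to the plane $\spn\{r_{j-1},r_j\}$. The vectors $\rh_j,d_j$ form an orthonormal basis of this plane, so the $j$-th factor on the right equals $\det S_j/a_j$. Squaring and regrouping, we obtain
\begin{equation}\label{eq:chain}
 (\det Q)^2\le a_0a_m\prod_{j=1}^m\frac{(\det S_j)^2}{a_{j-1}a_j}\le\prod_{j=1}^m\frac{(\det S_j)^2}{a_{j-1}a_j}.
\end{equation}

Since $\rh_{j-1}^{\,*}\rh_j=s_j$, the plane also has an orthonormal basis in which $\rh_{j-1}$ and $\rh_j$ have coordinates $(1,0)$ and $(s_j,c_j)$. Lemma~\ref{lem:2x2} applies in this basis with $a=a_{j-1}$ and $a'=a_j$. Together with~\eqref{eq:chain} it gives
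\[
 \sum_{j=1}^m\psi\Big(\frac{c_j^2}{a_{j-1}}-c_j^2\Big)\le4\log\frac1{\det Q}.
\]
The $j$-th term on the left of~\eqref{eq:det} is $\psi(c_j^2/a_{j-1})$, and the result follows because $\psi$ is $1$-Lipschitz.
\end{proof}

\subsection{An explicit bound on the FGMRES residual}

We can now prove~\eqref{eq:main}, in a form that makes no assumption on some of the steps.

\begin{theorem}[Automatic deflation]\label{thm:main}
Let $T\in\C^{N\times N}$ have singular values $1>\sigma_1\ge\dots\ge\sigma_N$. Suppose that $n\ge1$ of the first $m$ iterations are residual steps satisfying~\eqref{eq:assume}. In the other iterations $z_j$ may be arbitrary. Then, for every $0\le\ell<N$ and with $D_\ell$ as in~\eqref{eq:main},
\begin{equation}\label{eq:mainn}
 \|r_m\|\le\|r_0\|\Big(\sigma_{\ell+1}^2+\frac{4D_\ell}{n}\Big)^{n/2}.
\end{equation}
In particular, $\|r_m\|\le\varepsilon\|r_0\|$ whenever
\begin{equation}\label{eq:count}
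 n\ \ge\ n_\ell(\varepsilon):=\frac{2\log(1/\varepsilon)+4D_\ell}{1-\sigma_{\ell+1}^2}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $r_m\ne0$. Put
\[
 G:=I-T^*T,\qquad\gamma:=1-\sigma_{\ell+1}^2\in(0,1],\qquad Q:=\min(G/\gamma,I).
\]
Then $0\prec Q\preceq I$, $G\succeq\gamma Q$, and $\log(1/\det Q)=D_\ell$. Let $\mathcal J$ be the index set of the $n$ residual steps. For $j\in\mathcal J$, \eqref{eq:assume} and~\eqref{eq:onestep} give $\|r_j\|\le\|Tr_{j-1}\|$, and hence
\[
 \|r_{j-1}\|^2-\|r_j\|^2\ge r_{j-1}^*G\,r_{j-1}\ge\gamma\,r_{j-1}^*Q\,r_{j-1}.
\]
The $j$-th term on the left of~\eqref{eq:det} is thus at least $\psi(\gamma)=\gamma$. For $j\notin\mathcal J$ it is at least $\psi(c_j^2)=c_j^2$, because $Q\preceq I$. It follows that $n\gamma\le\sum_{j\in\mathcal J}c_j^2+4D_\ell$, or equivalently
\[
 \frac1n\sum_{j\in\mathcal J}s_j^2\le\sigma_{\ell+1}^2+\frac{4D_\ell}n .
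\]
Since $\|r_m\|\le\|r_0\|\prod_{j\in\mathcal J}s_j$, the arithmetic--geometric mean inequality proves~\eqref{eq:mainn}. Finally, $(1-\gamma+4D_\ell/n)^{n/2}\le\exp(2D_\ell-\gamma n/2)$, which gives~\eqref{eq:count}.
\end{proof}

A breakdown occurs when $Az_j\in\spn\{v_1,\ldots,v_j\}$ although $r_j\ne0$. In that case $z_j$ depends linearly on $z_1,\ldots,z_{j-1}$ and $r_j=r_{j-1}$. This cannot happen in a residual step satisfying~\eqref{eq:assume}, since $s_j\le\sigma_1<1$. In particular, at most $N$ such steps are needed to reach the exact solution.

\subsection{GMRES($k$) as the preconditioner}

Theorem~\ref{thm:main} applies to inner GMRES($k$) whenever $\|p(A)\|<1$ for some $p\in\mathcal P_k$ with $p(0)=1$. This is the standard sufficient condition for convergence of restarted GMRES($k$). We make the bound explicit in two cases. Let $C_k$ denote the Chebyshev polynomial of the first kind of degree $k$.

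\begin{corollary}\label{cor:hpd}
Let $A$ be Hermitian with eigenvalues $0<\lambda_1\le\dots\le\lambda_N$, and let $0\le\ell<N$. Put $\kappa_\ell=\lambda_N/\lambda_{\ell+1}$ and $\varrho:=1/C_k\big(\frac{\kappa_\ell+1}{\kappa_\ell-1}\big)$, with $\varrho:=0$ if $\kappa_\ell=1$. After $m$ residual steps with inner GMRES($k$),
\[
 \|r_m\|\le\|r_0\|\Big(\varrho^2+\frac4m\sum_{i=1}^\ell\log\frac{\lambda_{\ell+1}}{\lambda_i}\Big)^{m/2}.
\]
Moreover, \eqref{eq:hpdcount} implies $\|r_m\|\le\varepsilon\|r_0\|$.
\end{corollary}

\begin{proof}
Let $p$ be the Chebyshev polynomial of degree $k$ for $[\lambda_{\ell+1},\lambda_N]$, scaled so that $p(0)=1$. If $\kappa_\ell=1$, take $p(\lambda)=(1-\lambda/\lambda_N)^k$. Then $|p|\le\varrho$ on $[\lambda_{\ell+1},\lambda_N]$. On $[0,\lambda_{\ell+1}]$ the function $p^2$ is a product of nonnegative decreasing linear factors, and so it is convex. Hence $p(\lambda)^2\le1-(1-\varrho^2)\lambda/\lambda_{\ell+1}$ there. By the minimality of GMRES, \eqref{eq:assume} holds with
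\[
 T=\big(I-(1-\varrho^2)\min(A/\lambda_{\ell+1},I)\big)^{1/2}.
\]
For this matrix, $\sigma_{\ell+1}=\varrho$ and $D_\ell=\sum_{i\le\ell}\log(\lambda_{\ell+1}/\lambda_i)$, which proves the first claim. If $\kappa_\ell>1$, then $\varrho=1/\cosh(k\theta)$ with $\theta=2\operatorname{artanh}(\kappa_\ell^{-1/2})\ge2\kappa_\ell^{-1/2}$. Therefore
\[
 \frac1{1-\varrho^2}=1+\frac1{\sinh^2(k\theta)}\le1+\frac{\kappa_\ell}{4k^2}.
\]
The resulting inequality is trivial if $\kappa_\ell=1$, and the second claim follows from~\eqref{eq:count}.
\end{proof}

For Hermitian indefinite $A$ and $k\ge2$, the same proof applies with $A^2$ and $\lfloor k/2\rfloor$ in place of $A$ and $k$. The next result does not require normality.

\begin{corollary}
Let $A+A^*\succ0$, and choose $\tau>0$ so small that $\tau(A+A^*)-\tau^2A^*A\succ0$. Let $\bar g_i$ be the mean of the $i$ smallest eigenvalues of this matrix. Then $m$ residual steps with inner GMRES($k$) achieve $\|r_m\|\le\varepsilon\|r_0\|$ whenever, for some $0\le\ell<N$,
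\[
 m\ge\Big(1+\frac1{k\,\bar g_{\ell+1}}\Big)\Big(2\log\frac1\varepsilon+4\sum_{i=1}^\ell\log\frac{\bar g_{\ell+1}}{\bar g_i}\Big).
\]
\end{corollary}

\begin{proof}
Denote the eigenvalues by $g_1\le\dots\le g_N$, so that $\sigma_i(I-\tau A)^2=1-g_i$. Let $T_0:=(I-\tau A)^k$. The product of the $i$ largest singular values is submultiplicative~\cite[Thm.~3.3.4]{HJ}, and hence
\[
 \sigma_i(T_0)^2\le\prod_{l=1}^i(1-g_l)^{k/i}\le e^{-k\bar g_i}\le\frac1{1+k\bar g_i}.
\]
Let $T$ have the singular vectors of $T_0$ and the singular values $(1+k\bar g_i)^{-1/2}$. Then~\eqref{eq:assume} holds, $1-\sigma_i^2=k\bar g_i/(1+k\bar g_i)$, and $D_\ell\le\sum_{i\le\ell}\log(\bar g_{\ell+1}/\bar g_i)$. Now apply~\eqref{eq:count}.
\end{proof}

\subsection{Arnoldi steps and a safeguard}

Under the tolerance condition of~\cite{GN}, Arnoldi steps deflate for a simpler reason: their inputs are orthonormal.

\begin{proposition}\label{prop:arnoldi}
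Let $T\in\C^{N\times N}$ be any matrix, with singular values $\sigma_1\ge\dots\ge\sigma_N$. If the first $m\le N$ iterations are Arnoldi steps with $\|\rP_j\|\le\min\{1/2,\|Tv_j\|\}$, then
\[
 \|r_m\|\le\|r_0\|\Big(\frac2m\sum_{i=1}^m\sigma_i^2\Big)^{m/2}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:GN}, $s_j^2\le2\|Tv_j\|^2$. Ky Fan's maximum principle gives $\sum_{j\le m}\|Tv_j\|^2\le\sum_{i\le m}\sigma_i^2$, and the arithmetic--geometric mean inequality completes the proof.
\end{proof}

With fixed $k$ and eigenvalues near zero, the tolerance $1/2$ cannot be guaranteed. We therefore consider the following rule:
\begin{equation}\label{eq:rule}
 u_j:=v_j\quad\text{if $j\ge2$ and $s_{j-1}\le1/\sqrt2$},\qquad u_j:=\rh_{j-1}\quad\text{otherwise}.
\end{equation}
If an Arnoldi step breaks down, its direction is discarded and it counts as an iteration with $s_j=1$. Switching between residuals and orthonormal vectors according to the last residual reduction was used in~\cite{JR}, in the opposite sense and for the purpose of numerical stability.

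\begin{corollary}\label{cor:safe}
If all inner residuals are at most $1/2$, then FGMRES with the rule~\eqref{eq:rule} is identical to standard FGMRES. In general, if its residual steps satisfy~\eqref{eq:assume} with $\|T\|<1$, then $\|r_m\|\le\varepsilon\|r_0\|$ whenever $m\ge n_\ell(\varepsilon)+2\log_2(1/\varepsilon)$ for some $\ell$.
\end{corollary}

\begin{proof}
The first statement follows by induction from $\rh_0=v_1$ and~\eqref{eq:GN}. Suppose that $\|r_m\|>\varepsilon\|r_0\|$. By Theorem~\ref{thm:main}, fewer than $n_\ell(\varepsilon)$ of the $m$ iterations were residual steps. Each of the others directly followed an iteration that at least halved the squared residual norm, so there were fewer than $2\log_2(1/\varepsilon)$ of them.
\end{proof}

\subsection{Bound on the flexible CG error}

Let $A$ and a reference preconditioner $M$ be Hermitian positive definite. Untruncated flexible CG~\cite{Notay} computes $z_j\approx M^{-1}r_{j-1}$ and minimizes the $A$-norm of the error $A^{-1}b-x_j$ over $x_j\in x_0+\spn\{z_1,\ldots,z_j\}$. We assume that $z_j\ne0$ and that, for some $0\le\mu<1$,
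\begin{equation}\label{eq:angle}
 |z_j^*r_{j-1}|^2\ge(1-\mu^2)\,(z_j^*Mz_j)\,(r_{j-1}^*M^{-1}r_{j-1}).
\end{equation}
This says that the sine of the $M$-angle between $z_j$ and $M^{-1}r_{j-1}$ is at most $\mu$. It holds if $z_j$ has relative error at most $\mu$ in the $M$-norm. It also holds if $z_j=M_j^{-1}r_{j-1}$ with $M_j\succ0$ and $\kappa(M_j^{-1}M)\le(1+\mu)/(1-\mu)$; see~\cite[Secs.~2 and~6]{KL}. In this setting both ends of the spectrum are deflated. For the upper end we use a volume estimate of the kind found in~\cite{Moret,DPW}.

\begin{theorem}\label{thm:fcg}
Let $\lambda_i$ be the eigenvalues of $M^{-1}A$. For any $0<\alpha\le\beta$, put
\[
 D_-:=\sum_{\lambda_i<\alpha}\log\frac\alpha{\lambda_i},\qquad
 D_+:=\sum_{\lambda_i>\beta}\log\frac{\lambda_i}\beta .
\]
If~\eqref{eq:angle} holds for $j=1,\ldots,m$, then
\[
 \frac{\|A^{-1}b-x_m\|_A}{\|A^{-1}b-x_0\|_A}\le
 \exp\Big(2D_--\frac{(1-\mu^2)\,\alpha}{2\beta}\,(m-D_+)\Big).
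\]
\end{theorem}

\begin{proof}
Let $f_j:=A^{-1/2}r_j$, whose norm is the $A$-norm of the error, and assume that $f_m\ne0$. Scale the directions so that $z_j^*Mz_j=1$, and let $w_j:=A^{1/2}z_j$. Then $f_j$ is the orthogonal projection of $f_0$ onto $\spn\{w_1,\ldots,w_j\}^\perp$, so the $f_j$ satisfy~\eqref{eq:orth}.

Let $h_j$ be the distance from $w_j$ to $\spn\{w_1,\ldots,w_{j-1}\}$. It is positive because $w_j^*f_{j-1}=z_j^*r_{j-1}\ne0$. With $B:=A^{1/2}M^{-1}A^{1/2}$ and $Q:=\min(B/\alpha,I)$, condition~\eqref{eq:angle} gives
\[
 \|f_{j-1}\|^2-\|f_j\|^2=\frac{|w_j^*f_{j-1}|^2}{h_j^2}
 \ge\frac{1-\mu^2}{h_j^2}\,f_{j-1}^*Bf_{j-1}
 \ge\frac{(1-\mu^2)\alpha}{h_j^2}\,f_{j-1}^*Qf_{j-1}.
\]
The matrix $Y:=M^{1/2}[z_1,\ldots,z_m]$ has columns of unit norm, so $\det(Y^*Y)\le1$. A QR factorization of $Y$ and interlacing show that
\[
 \prod_{j=1}^mh_j^2=\det\big(Y^*M^{-1/2}AM^{-1/2}Y\big)
\]
is at most the product of the $m$ largest $\lambda_i$, and hence at most $\beta^me^{D_+}$. Put $\gamma:=(1-\mu^2)\alpha/\beta\le1$. Since $x\mapsto\psi(e^x)$ is increasing and convex, Jensen's inequality yields
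\[
 \sum_{j=1}^m\psi\Big(\frac{(1-\mu^2)\alpha}{h_j^2}\Big)\ge m\,\psi\big(\gamma e^{-D_+/m}\big)=m\gamma e^{-D_+/m}\ge\gamma(m-D_+).
\]
Now apply Proposition~\ref{prop:det} to the $f_j$. We have $\log(1/\det Q)=D_-$ and $c_j^2\le-\log s_j^2$, so $\gamma(m-D_+)\le2\log(\|f_0\|/\|f_m\|)+4D_-$.
\end{proof}

Thus the inner tolerance need not be small in relation to the outlying eigenvalues. This is consistent with the worst-case construction in~\cite{KL}, which corresponds to $M=A$ and so has no outliers.

\section{Sharpness results}\label{sec:sharp}

We first show that the rate, the constant and the order of the delay in Theorem~\ref{thm:main} cannot be improved under the assumption~\eqref{eq:assume}.

\begin{theorem}[Sharpness of the deflation bound]\label{thm:sharp}
In the following statements $N$ is sufficiently large, $A$ is any nonsingular matrix, and a run is a choice of $r_0$ followed by residual steps satisfying~\eqref{eq:assume}.
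\begin{enumerate}
\item[(i)] If the constant $4$ in~\eqref{eq:main} is replaced with a smaller one, the bound fails for $\ell=1$ and some $T$, $m$ and run.
\item[(ii)] Let $\ell\ge1$ and $1>\sigma_1\ge\dots\ge\sigma_{\ell+1}=\dots=\sigma_N=\sigma\ge\sqrt3/2$. For each $m<N-\ell$ there is a run with $\|r_m\|=\sigma^m\|r_0\|$. There is also a run with $\|r_m\|^2\ge2^{-\ell-1}\|r_0\|^2$ for some $m\ge D_\ell/(4(1-\sigma^2))$.
\end{enumerate}
In the setting of (ii), the count $n_\ell(\varepsilon)$ is therefore optimal up to an absolute constant whenever $\varepsilon^2<2^{-\ell-1}$.
\end{theorem}

\begin{proof}
Every sequence of nonzero vectors satisfying~\eqref{eq:orth} and $\|r_j\|\le\|Tr_{j-1}\|$ is the residual sequence of a run: take $z_j=A^{-1}(r_{j-1}-r_j)/\|r_{j-1}\|$. One such sequence is obtained from orthonormal vectors $v_1,\ldots,v_{m+1}$ by setting $r_0=v_1$ and
\begin{equation}\label{eq:construct}
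 s_j:=\|T\rh_{j-1}\|,\qquad \rh_j:=s_j\rh_{j-1}+c_jv_{j+1},\qquad r_j:=s_1\cdots s_j\,\rh_j .
\end{equation}
Throughout the proof, $\gamma:=1-\sigma^2$.

(i) Fix $\sigma\in(0,1)$ and $m$. For $T=\sigma I$, the vectors $\rh_0,\ldots,\rh_{m-1}$ in~\eqref{eq:construct} have the Gram matrix $[\sigma^{|i-j|}]$. Let $\Lambda_m$ be its largest eigenvalue, and let $y$ be a unit vector with $\sum_{j<m}|y^*\rh_j|^2=\Lambda_m$. Now use~\eqref{eq:construct} with $T=(\sigma^2I+\eta\gamma\,yy^*)^{1/2}$ for small $\eta>0$. Then $s_j^2=\sigma^2+\eta\gamma|y^*\rh_{j-1}|^2$ and $D_1=-\log(1-\eta)$. As $\eta\to0$,
\begin{align*}
 \log\|r_m\|^2&=m\log\sigma^2+\gamma\Lambda_m\,\eta/\sigma^2+O(\eta^2),\\
 m\log(\sigma^2+CD_1/m)&=m\log\sigma^2+C\eta/\sigma^2+O(\eta^2).
\end{align*}
A valid constant $C$ must therefore satisfy $C\ge\gamma\Lambda_m$. The Rayleigh quotient at the all-ones vector shows that $\liminf_{m\to\infty}\Lambda_m\ge(1+\sigma)/(1-\sigma)$. Hence $C\ge(1+\sigma)^2$ for every $\sigma<1$.

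(ii) The matrix $G=I-T^*T$ has orthonormal eigenvectors $y_1,\ldots,y_\ell$ with eigenvalues $g_1\le\dots\le g_\ell\le\gamma\le1/4$, and equals $\gamma I$ on their orthogonal complement $\mathcal E$. The first run is~\eqref{eq:construct} with all $v_j\in\mathcal E$.

For the second run, let $r_0=\sum_i2^{i/2}y_i$. We remove its terms in the order $i=\ell,\ldots,1$. In stage $i$, put $\phi_n:=(2g_i/\gamma)((1+\gamma)^n-1)$, and let $m_i$ be the largest $n$ with $\phi_n\le1/2$. Since $\phi_1=2g_i\le1/2$, we have $m_i\ge1$. Using $\lfloor x\rfloor\ge x/2$ for $x\ge1$ and $1+x/4\ge\sqrt x$, we find
\[
 m_i=\Big\lfloor\frac{\log(1+\gamma/(4g_i))}{\log(1+\gamma)}\Big\rfloor\ge\frac1{4\gamma}\log\frac\gamma{g_i}.
\]
Write $2^{i/2}y_i$ as a sum of $m_i+1$ orthogonal vectors, with squared norms $2^i(\phi_n-\phi_{n-1})$ for $1\le n\le m_i$ and $2^i(1-\phi_{m_i})$. This can be done inside $\spn\{y_i\}\oplus\mathcal E_i$, where the $\mathcal E_i\subset\mathcal E$ are mutually orthogonal and $\dim\mathcal E_i=m_i$. Stage $i$ subtracts the first $m_i$ pieces from the residual, one per step. If $i\ge2$, its last step subtracts the remaining piece as well. All pieces are mutually orthogonal, so~\eqref{eq:orth} holds.

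After $n<m_i$ steps of stage $i$, the residual $r$ is orthogonal to $y_{i+1},\ldots,y_\ell$ and satisfies $\|r\|^2\le2^{i+1}$. Its component in $\mathcal E$ has squared norm at most $2^i\phi_n$. Therefore
\[
 r^*Gr\le2^i(2g_i+\gamma\phi_n)=2^i(\phi_{n+1}-\phi_n).
\]
The next step lowers $\|r\|^2$ by at least this amount, so $\|r_j\|\le\|Tr_{j-1}\|$ throughout. After $m=\sum_im_i\ge D_\ell/(4\gamma)$ steps, only the last piece of stage $1$ remains. Thus $\|r_m\|^2\ge1$, while $\|r_0\|^2<2^{\ell+1}$.

The final statement follows from the two runs and $\log(1/\sigma)\le2\gamma/3$.
\end{proof}

We next show that the residual steps cannot be dispensed with, even when $A$ is positive definite and the preconditioner is GMRES($k$).

\begin{theorem}[Failure of standard FGMRES-GMRES($k$)]\label{thm:fail}
There are absolute constants $c_0>0$ and $n_0$, and for each $k\ge2$ a constant $K_k$, with the following property. For every $n>n_0$ there are a real diagonal matrix $A\succ0$ of order $nk-1$ with $\kappa(A)\le K_k$, and a real vector $b\ne0$, such that standard FGMRES-GMRES($k$) with $x_0=0$ satisfies
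\[
 \|r_m\|\ge c_0\|r_0\|\qquad(m=1,\ldots,n)
\]
and first breaks down at iteration $n$.
\end{theorem}

On these systems restarted GMRES($k$) converges geometrically at a rate independent of $n$. The idea of the construction is to make every inner solve return $Az_j$ as a multiple of $q(A)v_j$, for one polynomial $q$ that vanishes at an eigenvalue of $A$. The following lemma provides the tridiagonal matrix that will represent $q(A)$ in the Arnoldi basis.

\begin{lemma}\label{lem:jacobi}
There are $c_0\in(0,1/2)$ and $n_0$ such that, for every $n>n_0$, there exist a real symmetric irreducible tridiagonal matrix $J$ of order $n$ and a function $f$ on its spectrum with the following properties.
\begin{enumerate}
\item[(a)] $J$ has a unit null vector with first entry at least $c_0$, and its other eigenvalues lie in $[c_0,1/c_0]$.
\item[(b)] $f(0)=1$, and $c_0\le f\le1-c_0$ at the other eigenvalues.
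\item[(c)] The matrix $F:=f(J)$ satisfies $F_{jj}\,(J^2)_{jj}=J_{jj}\,(JF)_{jj}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_0\ge8$, to be fixed below, and put $\nu:=n-n_0$. We index the rows by $1-\nu,\ldots,n_0$ and reverse their order at the end. Take positive numbers $\alpha_j,\beta_j$ for $1-\nu\le j<n_0$, set both to zero for other $j$, and define $J$ by
\[
 x^TJx=\sum_{j=1-\nu}^{n_0-1}\big(\sqrt{\alpha_j}\,x_j-\sqrt{\beta_j}\,x_{j+1}\big)^2 .
\]
Its diagonal entries are $a_j:=\alpha_j+\beta_{j-1}$, and its off-diagonal entries are $-\sqrt{t_j}$ with $t_j:=\alpha_j\beta_j$. The matrix is positive semidefinite. Its kernel is spanned by $y=(\sqrt{\pi_j})_j$, where $\pi_j\alpha_j=\pi_{j+1}\beta_j$ and $\pi_3=1/2$. We choose
\[
 F:=\frac{J^2+\frac12I+yy^T}{\frac12+\|y\|^2},
\]
so that $f(0)=1$ and $f(x)=(x^2+\frac12)/(\frac12+\|y\|^2)$ for $x\ne0$. With $S_j:=t_{j-1}+t_j$, we have
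\[
 (J^2)_{jj}=a_j^2+S_j,\qquad (J^3)_{jj}=a_j^3+2a_jS_j+t_{j-1}a_{j-1}+t_ja_{j+1}.
\]
Hence (c) is equivalent to the equations
\begin{equation}\tag{$E_j$}
 a_j(t_{j-1}a_{j-1}+t_ja_{j+1})=S_j^2+\tfrac12S_j+\pi_j(a_j^2+S_j).
\end{equation}

\emph{Step 1: the middle rows.}
Set $\alpha_j=\beta_j=1$ for $3\le j\le n_0-3$, and $\beta_2=\alpha_{n_0-2}=1$. Then $a_j=2$ and $\pi_j=1/2$ for $3\le j\le n_0-2$. For $4\le j\le n_0-3$, both sides of $(E_j)$ equal $8$.

\emph{Step 2: the rows $j\le3$.}
For parameters $\tau\in[1,2]$ and $\eta\ge0$, set
\[
 \alpha_2=\tau,\qquad\beta_1=\frac{3-\tau}2,\qquad\beta_j=\eta^{1-j}\quad(1-\nu\le j\le0).
\]
Both sides of $(E_3)$ then equal $\tau^2+3\tau+4$. Also, $\pi_2=1/(2\tau)$ and $\pi_1=\beta_1/(2\tau\alpha_1)$.

We solve $(E_1),(E_0),\ldots,(E_{1-\nu})$ for the unknowns $\alpha_1,\alpha_0,\ldots,\alpha_{1-\nu}>0$. For $j\le0$ we first divide $(E_j)$ by $t_j$. Since $t_{j-1}/t_j=\eta\,\alpha_{j-1}/\alpha_j$ and $\pi_j/t_j=\pi_{j+1}/\alpha_j^2$, the divided equations extend smoothly to $\eta=0$. There, after $(E_1)$ is divided by $\beta_1/(2\tau)$, the system reads
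\begin{equation}\label{eq:limit}
 2\tau^2\alpha_1^2-(\tau+1)\alpha_1-\beta_1=0,\qquad
 \alpha_0\alpha_1=\tfrac12+\pi_1,\qquad
 \alpha_j\alpha_{j+1}=\tfrac12\quad(1-\nu\le j<0).
\end{equation}
The quadratic has exactly one positive root, and this root is simple. So~\eqref{eq:limit} has a unique positive solution, at which the Jacobian is triangular with nonzero diagonal. By the implicit function theorem and compactness, this solution extends to a positive solution that is continuous in $(\tau,\eta)\in[1,2]\times[0,\eta_0]$, for some $\eta_0>0$ depending on $\nu$.

Along this solution, let $\Phi(\tau,\eta)$ be the left side of $(E_2)$ minus its right side. At $\eta=0$,
\[
 \Phi=a_2(\alpha_1^2\beta_1+2\tau)-S_2^2-\frac{S_2}2-\frac{a_2^2+S_2}{2\tau},\qquad
 a_2=\frac{3+\tau}2,\quad S_2=\alpha_1\beta_1+\tau .
\]
For $\tau=1$ we have $\beta_1=1$ and $\alpha_1=(1+\sqrt3)/2$, so $\Phi(1,0)=-\frac12-\sqrt3$. For $\tau=2$ we have $\beta_1=\alpha_1=1/2$, so $\Phi(2,0)=2$. By the intermediate value theorem, for every sufficiently small $\eta\ge0$ there is a $\tau\in(1,2)$ for which $(E_2)$ holds as well.

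\emph{Step 3: the last three rows.}
The equations are invariant under reversal of the row order, which exchanges the roles of $\alpha$ and $\beta$. Fix a zero of $\Phi(\cdot,0)$, and let $\alpha_1^\circ,\beta_1^\circ,\alpha_2^\circ$ be the corresponding values from Step~2. They do not depend on $\nu$ or $n_0$. Set
\[
 \beta_{n_0-1}=\alpha_1^\circ,\qquad\alpha_{n_0-1}=\beta_1^\circ,\qquad\beta_{n_0-2}=\alpha_2^\circ .
\]
Then $(E_{n_0})$, $(E_{n_0-1})$, $(E_{n_0-2})$ are the equations $(E_1)$, $(E_2)$, $(E_3)$ at $\eta=0$, and so they hold. This proves (c) for every sufficiently small $\eta>0$ and a suitable $\tau$.

\emph{Step 4: uniform bounds.}
At $\eta=0$ and for any $\tau\in[1,2]$, we have
\[
 J=\diag(\alpha_{1-\nu},\ldots,\alpha_0)\oplus J_0(\tau),\qquad y_j=0\quad(j\le0).
\]
The block $J_0(\tau)$ has order $n_0$, is independent of $\nu$, and has a one-dimensional kernel. By~\eqref{eq:limit}, the entries of the diagonal block alternate between $\alpha_0$ and $1/(2\alpha_0)$, which are positive continuous functions of $\tau$ alone. Thus $\|J\|<C$ for a constant $C$ independent of $\tau$, $\nu$ and $n_0$. Since $\|y\|^2\ge(n_0-4)/2$, we can fix $n_0$ so large that $f\le1/2$ on $(0,C]$.

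With $n_0$ fixed, compactness of $[1,2]$ gives a positive lower bound on the second smallest eigenvalue of $J$ and an upper bound on $\|y\|$, both independent of $\tau$ and $\nu$. The entry $y_{n_0}$ is a fixed positive number. By uniform continuity, slightly weaker bounds hold for all $\tau$ once $\eta>0$ is small enough, depending on $\nu$. Reversing the row order gives (a) and (b) with $c_0$ independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $q(\lambda):=\lambda(1-\lambda)\cdots(k-1-\lambda)$. For small $\xi\ge0$, the equation $q(\lambda)=\xi$ has $k$ simple real roots $\theta_0(\xi),\ldots,\theta_{k-1}(\xi)$, continuous in $\xi$, with $\theta_l(0)=l$ and $|\theta_l(\xi)-l|<1/2$. Since $q'(0)>0$, the root $\theta_0$ is strictly increasing. For a polynomial $g$ and $\phi\in[0,1]$, define
\[
 \langle g\rangle:=\frac1{k-1}\sum_{l=1}^{k-1}g(l),\qquad
 \mathcal L_\phi(g):=(1-\phi)\,g(0)+\phi\,\langle g\rangle .
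\]
Let $\omega_l(\xi,\phi)$ be the value of $\mathcal L_\phi$ at the $l$-th Lagrange polynomial for the nodes $\theta_0(\xi),\ldots,\theta_{k-1}(\xi)$. These weights sum to one. Every $g\in\mathcal P_k$ can be written as $g=\gamma_gq+g_1$ with a scalar $\gamma_g$ and $g_1\in\mathcal P_{k-1}$. Since $\mathcal L_\phi(q)=0$,
\begin{equation}\label{eq:quad}
 \sum_{l=0}^{k-1}\omega_l(\xi,\phi)\,g(\theta_l(\xi))=\gamma_g\,\xi+\mathcal L_\phi(g)\qquad(g\in\mathcal P_k).
\end{equation}
At $\xi=0$ the weights are $1-\phi,\frac\phi{k-1},\ldots,\frac\phi{k-1}$. We can therefore fix $\zeta>0$, depending only on $k$, such that the statements above hold and all weights are positive for $0\le\xi\le\zeta/c_0$ and $c_0\le\phi\le1-c_0$.

Take $J$ and $F=f(J)$ from Lemma~\ref{lem:jacobi}. Let $0=\mu_1<\dots<\mu_n$ be the eigenvalues of $J$, with real orthonormal eigenvectors $y_1,\ldots,y_n$. We index coordinates by the pairs $(i,l)\ne(1,0)$, where $1\le i\le n$ and $0\le l<k$. Writing $e_{(i,l)}$ for the coordinate vectors, define $A$ and $U$ by
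\[
 A:=\diag\big(\theta_l(\zeta\mu_i)\big),\qquad
 Uy_i:=\sum_l\sqrt{\omega_l(\zeta\mu_i,f(\mu_i))}\;e_{(i,l)}.
\]
The omitted pair has weight $\omega_0(0,1)=0$, so $U^TU=I$. The eigenvalues of $A$ lie in $[\theta_0(\zeta c_0),k]$, and hence $A\succ0$ with $\kappa(A)\le K_k:=k/\theta_0(\zeta c_0)$. By construction and by~\eqref{eq:quad},
\begin{equation}\label{eq:intertwine}
 q(A)U=\zeta\,UJ,\qquad
 U^Tg(A)U=\gamma_g\zeta J+\langle g\rangle F\quad(g\in\mathcal P_k,\ g(0)=0).
\end{equation}

Consider GMRES($k$) for $Az=Ue_j$. The vector $Az$ that it produces is the orthogonal projection of $Ue_j$ onto the space $\{g(A)Ue_j:g\in\mathcal P_k,\ g(0)=0\}$. We claim that this projection is
\[
 w:=\chi_j\,UJe_j,\qquad\chi_j:=J_{jj}/(J^2)_{jj}>0 .
\]
The vector $w$ lies in the space by the first identity in~\eqref{eq:intertwine}. The second identity gives
\[
 (Ue_j-w)^Tg(A)Ue_j
 =\gamma_g\zeta\big(J_{jj}-\chi_j(J^2)_{jj}\big)+\langle g\rangle\big(F_{jj}-\chi_j(JF)_{jj}\big).
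\]
Both terms vanish, the second by Lemma~\ref{lem:jacobi}(c). This proves the claim.

Now let $b:=Ue_1$. Since $J$ is irreducible and tridiagonal, induction shows that $v_j=\pm Ue_j$ and $Az_j=\pm\chi_jUJe_j$ for $j=1,\ldots,n$, with no breakdown before iteration $n$. All vectors $Az_j$ are orthogonal to the unit vector $Uy_1$. Therefore $\|r_m\|\ge|y_1^Te_1|\ge c_0=c_0\|r_0\|$ for $m\le n$. Finally, $Az_n\in\spn\{v_1,\ldots,v_n\}$, so iteration $n$ breaks down.
\end{proof}

\section{Demonstrations on model problems}\label{sec:demo}

We evaluate~\eqref{eq:hpdcount} for three positive definite matrices, using residual steps and writing $L:=\log(1/\varepsilon)$. With the rule~\eqref{eq:rule}, each count increases by at most $2\log_2(1/\varepsilon)$.

For comparison we recall a lower bound for restarted GMRES($k$). Let $\xi_0,\ldots,\xi_k$ be distinct eigenvalues of $A$, let $L_i$ be their Lagrange polynomials, and put $\Lambda:=\sum_i|L_i(0)|$. Choose a unit initial residual $\rho_0$ with squared components $|L_i(0)|/\Lambda$ along corresponding eigenvectors. If $p\in\mathcal P_k$ and $p(0)=1$, then $1=\sum_iL_i(0)p(\xi_i)\le\Lambda\|p(A)\rho_0\|$, so the first cycle gives $\|\rho_1\|\ge1/\Lambda$. Later cycles are no faster~\cite{VL}. Indeed, if $\rho_{j+1}=p(A)\rho_j$, then
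\[
 \|\rho_j\|^2=\rho_j^*\,p(A)^*\rho_{j-1}=\rho_{j+1}^*\rho_{j-1}\le\|\rho_{j+1}\|\,\|\rho_{j-1}\|.
\]
Hence the restarted residuals satisfy
\begin{equation}\label{eq:restart}
 \|\rho_m\|\ge\Lambda^{-m}\qquad\text{for all }m.
\end{equation}

\subsection{One small eigenvalue}
Fix $k$. Let $\lambda_1=\eta$ be small, and let the other eigenvalues be fixed in $[1,2]$, with at least $k$ of them distinct. By~\eqref{eq:hpdcount} with $\ell=1$, it suffices to take
\[
 m\ge3L+6\log(2/\eta)
\]
outer iterations, for every $b$. Choosing $\xi_0=\eta$ gives $\Lambda=1+O(\eta)$. By~\eqref{eq:restart}, restarted GMRES($k$) needs at least a constant multiple of $L/\eta$ cycles for some $b$. The gap is exponential as $\eta\to0$.

\subsection{Equispaced eigenvalues}
The superlinear convergence reported in~\cite[Sec.~2.3]{GP}, for standard FGMRES, was observed on $A=\diag(1,2,\ldots,N)$. With $n=\ell+1$ we have $\kappa_\ell=N/n$ and $\sum_{i<n}\log(n/i)=\log(n^n/n!)\le n$. The right side of~\eqref{eq:hpdcount} is therefore at most
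\[
 2L+4n+\frac N{k^2}+\frac{NL}{2k^2n}.
\]
The choice $n=\lceil\sqrt{NL/8}/k\rceil$ shows that
\[
 m\ge\big(\sqrt N/k+\sqrt{2L}\big)^2+4
\]
outer iterations suffice. (If this $n$ exceeds $N$, then $m>N$ and the method has terminated.) So the count is $O(N/k^2+L)$. For fixed $k$, the nodes $\xi_0=1$ and $\xi_i=i\lfloor N/k\rfloor$, $1\le i\le k$, give $\Lambda=1+O(1/N)$, and restarting needs order $NL$ cycles in the worst case.

\subsection{A finite difference matrix}
Let $A=\operatorname{tridiag}(-1,2,-1)$, with eigenvalues $\lambda_i=4\sin^2\frac{i\pi}{2N+2}$. Since $\sin(x)/x$ decreases on $(0,\pi/2)$, we have $\lambda_j/\lambda_i\le(j/i)^2$ for $i\le j$. Taking $\ell+1=\lceil N/(2k)\rceil$ makes the first factor in~\eqref{eq:hpdcount} at most $2$ and the sum at most $2(\ell+1)$. Hence
\[
 m\ge8N/k+4L+16
\]
outer iterations suffice, whereas the bound with $\ell=0$ is of order $(1+N^2/k^2)L$. For $k\approx\sqrt N$ and fixed $\varepsilon$, the nested method uses $O(N)=O(\sqrt{\kappa(A)})$ products with $A$ and stores $O(\sqrt N)$ vectors.

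\section{Conclusions}\label{sec:concl}

When the preconditioner is applied to the residual, the outer minimization of a flexible method removes the directions on which the preconditioner is weak, at a logarithmic cost for each. This requires neither a Krylov structure nor computed eigenvectors, and poor inner solves do not cancel the effect of the good ones. For standard FGMRES-GMRES($k$) the corresponding statement is false, even on positive definite matrices. The rule~\eqref{eq:rule} restores it without additional products with $A$.

Three limitations remain. Our bounds are for untruncated outer iterations in exact arithmetic. The condition $\|T\|<1$ excludes matrices on which a cycle of GMRES($k$) can stagnate completely, although nested methods are also used on such problems. Finally, Theorem~\ref{thm:sharp} concerns general preconditioners. We do not know whether, for inner GMRES($k$) with $2\le k\ll\sqrt{\kappa_\ell}$, the factor $\kappa_\ell/k^2$ in~\eqref{eq:hpdcount} can be reduced toward $\sqrt{\kappa_\ell}/k$.

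\end{document}
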